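# A Short Proof of the Optimality of Nested Bundling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang (2022) calls a bundle dominated if some larger bundle sells at least as much when each is sold alone. He proves that if the undominated bundles are nested, then nested bundling is optimal among all stochastic mechanisms, and essentially uniquely so. We give a short, self-contained proof. Beyond the textbook formula for profit, it needs one comparison, between a bundle with the highest marginal profit and a bundle that contains it. This comparison yields the exclusion of dominated bundles, implementability, and uniqueness. We also reprove Yang's characterization of the optimal menu, replacing its asymptotic estimates with an exact profit identity.

## 1 Introduction

Firms with many products often sell them in tiers, each tier adding goods to the one below. When does a monopolist lose nothing by doing so? For consumers who differ in one dimension, Yang (2022, 2025) gives a test that uses only the quantity each bundle would sell on its own. Discard a bundle whenever a larger one sells at least as much. If the remaining bundles are nested, they form an optimal menu.

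The original proof takes much more work than this statement suggests. It locates the last crossing of two marginal profit curves and determines the sign of marginal profit there. It shows by induction that successive upper envelopes inherit a single-crossing property. It then assembles the allocation by a second induction and treats uniqueness separately.

This paper proves the theorem (Theorem 1) without these steps. We retain its full strength: lotteries are allowed, costs are arbitrary, incremental profit is only locally quasi-concave, and uniqueness is part of the conclusion. We also shorten the proof of Yang's second main result (Theorem 2), which gives sufficient conditions and necessary conditions on a given nested menu.

**Discussion of Intuition.** Place consumers on the quantity axis, with the highest types on the left. Say that a bundle *wins* at a point if no bundle has higher marginal profit there. Suppose a non-empty bundle $b$ wins at $q$, and let $c$ strictly contain $b$. Upgrading from $b$ to $c$ does not pay at $q$. By quasi-concavity, it strictly loses money to the right of $q$, until one of the two marginal profit curves reaches zero.

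The curve of $c$ is the lower one, so it reaches zero first. This has two consequences. First, $c$ sells less than $b$, so it does not dominate $b$. Second, $c$ never wins to the right of $q$, since it is beaten by $b$ and then by the empty bundle.

Winners are therefore undominated, and a later winner never strictly contains an earlier one. If the undominated bundles are nested, the winners must shrink from left to right, and such an allocation can be priced.

### 1.1 Related Literature

Both theorems are due to Yang (2022), as is the plan of maximizing marginal profit pointwise and then checking implementability. The published version (Yang 2025) obtains the nesting theorem from a monotone comparative statics theorem for partially ordered sets. That theorem is formulated through "chain-essential" elements and is then adapted to the dominance order and to local single crossing. (We describe the published proof from memory. Our detailed comparisons refer to the arXiv version.) The present proof needs no such intermediate theorem.

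Ghili (2023) introduced sold-alone sales volumes to characterize pure bundling. Johnson and Myatt (2003) study product lines through upgrades, and Anderson and Celik (2015) through the upper envelope of marginal revenue. Feng (2025) develops a general theory of this envelope under single-crossing differences, and recovers the nested bundling result from a variant for restricted classes of bundles. Yang (2026) obtains nested bundling by a different method, under conditions that compare entire demand curves.

Our Lemma 1 is standard (Myerson 1981; Bulow and Roberts 1989; Milgrom and Segal 2002), and we prove it only for completeness. Comparing maximizers at two parameter values is the idea behind the monotone selection theorem of Milgrom and Shannon (1994). Our contribution is to observe that, when it starts from a winner, one such comparison also handles dominance and the locality of the quasi-concavity assumption.

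For Theorem 2, the idea of adding a lottery is Yang's (2022), and Zhong (2026) also perturbs pure bundling with a lottery. We combine the lottery with a discount on the existing offers, as in ordinary upgrade pricing.

Section 2 sets out the model and Section 3 states the results. Section 4 outlines the proofs and compares them with the originals. Section 5 concludes. Appendix A contains the complete proofs.

## 2 Model

A seller has $n$ goods and can offer any bundle in a family $\mathcal B\subseteq 2^{\{1,\dots,n\}}$ containing $\varnothing$. Yang takes $\mathcal B$ to be all bundles, but allowing subfamilies will be convenient. Throughout, $\subset$ denotes strict inclusion.

There is a unit mass of consumers. Their types have distribution $F$, with a continuous positive density on $[\underline t,\overline t]$. Bundle $b$ costs $C(b)$ and is worth $v(b,t)$ to type $t$. Each $v(b,\cdot)$ is continuously differentiable, and $v(\varnothing,\cdot)=C(\varnothing)=0$.

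We label type $t$ by $q=1-F(t)$, which is uniform on $[0,1]$. Demand, profit, and marginal profit are
$$P(b,q):=v\big(b,F^{-1}(1-q)\big),\qquad \pi(b,q):=q\big(P(b,q)-C(b)\big),\qquad M(b,q):=\pi'(b,q),$$
where a prime denotes the derivative in the quantity argument. These functions and $C$ extend linearly to lotteries.

A *mechanism* is a measurable map $(a,p):[0,1]\to\Delta(\mathcal B)\times\mathbb R$ whose *rent* $R(q):=P(a(q),q)-p(q)$ satisfies, for all $q$ and $r$,
$$R(q)\ge P(a(r),q)-p(r)\quad\text{(IC)},\qquad\qquad R(q)\ge0\quad\text{(IR)}.$$
It is *optimal* if it maximizes $\int_0^1\big(p(q)-C(a(q))\big)\,dq$. Mechanisms that agree almost everywhere are *equivalent*.

A *menu* is a subset of $\mathcal B$ containing $\varnothing$. It is *nested* if inclusion orders it totally. It is *optimal* if some optimal mechanism is deterministic and uses only its bundles. An optimal menu is *minimal* if it properly contains no other optimal menu.

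Call a continuously differentiable function on a compact interval *single-peaked* if its derivative is positive to the left of its maximizer and negative to the right. We assume the following.

- **(A1)** If $b\subset c$, then $P(c,\cdot)-P(b,\cdot)$ is nonincreasing. In particular, taking $b=\varnothing$, each $P(c,\cdot)$ is nonincreasing.
- **(A2)** If $b\ne\varnothing$, then $\pi(b,\cdot)$ is single-peaked on $[0,1]$. Its maximizer $D^*(b)$, the *sales volume*, lies in $(0,1)$ when $|b|>1$.
- **(A3)** If $\varnothing\ne b\subset c$, then $\pi(c,\cdot)-\pi(b,\cdot)$ is single-peaked on $[0,\min\{D^*(b),D^*(c)\}]$.

For Theorem 2 only, we also assume that the seller can earn a positive profit.

### 2.1 Discussion of Assumptions

All of these assumptions hold in Yang's model.

**Incremental Values.** Yang assumes that $v(c,\cdot)-v(b,\cdot)$ is nonnegative, and strictly increasing wherever it is positive. Its derivative is then nonnegative where the function is positive. The derivative vanishes at any interior zero, since that is a minimum. This gives (A1). It also shows that $P(b,q)$ is the $(1-q)$-quantile of the value of $b$, which is Yang's definition of demand.

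**Quasi-concavity.** Yang assumes strict quasi-concavity, with the stated convention that the derivative vanishes only at the maximizer. This is single-peakedness, so (A2) and (A3) are his assumptions.

**Positive Profit.** Yang assumes that the grand bundle is the efficient bundle for the highest type. We use only the consequence that it can be sold at a profit.

## 3 Main Result

### 3.1 Optimality of Nested Bundling

A non-empty bundle $b$ is *dominated* if $D^*(b)\le D^*(c)$ for some $c\in\mathcal B$ with $b\subset c$. Let $U$ consist of $\varnothing$ and the non-empty bundles that are not dominated. The *nesting condition* requires $U$ to be nested.

**Theorem 1** (Yang). *Suppose the nesting condition holds. Then $U$ is an optimal menu, and all optimal mechanisms are equivalent to a single deterministic mechanism that uses only bundles in $U$.*

The proof is in Appendix A.1. It also identifies the bundles that are actually sold. Say that $b$ *wins at* $q$ if it maximizes $M(\cdot,q)$ over $\mathcal B$.

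**Corollary 1.** *Suppose the nesting condition holds. The unique minimal optimal menu consists of $\varnothing$ and the bundles that are the only winner at some point.*

### 3.2 Characterization of Optimal Menu

**Theorem 2** (Yang). *Let $B$ be a nested menu. If every bundle outside $B$ is dominated by a member of $B$, then $B$ is optimal. In the other direction, if $B$ is a minimal optimal menu, then:*

*(i) $D^*(b)>D^*(c)$ whenever $b\subset c$ are non-empty members of $B$;*

*(ii) each $c\notin B$ satisfies $D^*(c)\le D^*(b)$ for some non-empty $b\in B$.*

The proof is in Appendix A.2. Yang also lists (i) among the sufficient conditions, but it is not needed there.

## 4 Proof Sketch for the Main Result

### 4.1 Proof Sketch for Theorem 1

Lemma 1 bounds profit by $\int_0^1\max_bM(b,q)\,dq$. It also shows that the bound is attained by any allocation of winners that shrinks as $q$ rises. Lemma 2 is the comparison described in the introduction. Under the nesting condition, it implies that, apart from finitely many points, every winner contains every later winner.

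Because this holds for all winners, each tie forces the largest winner to lose a good. There are therefore only finitely many ties, and uniqueness follows.

In this way Lemma 2 takes over the work of Lemmas 3–7 in Yang (2022) and of the separate uniqueness argument there. It never compares more than two non-empty bundles, and it never locates their crossing point.

### 4.2 Proof Sketch for Theorem 2

Only (ii) needs a new argument. Suppose $c$ outsells every bundle in $B$, and let $d$ be the mass of consumers served. Yang offers $c$ with a small probability $\varepsilon$ and shows that the loss from customers who switch to this lottery is of smaller order than the gain.

We also discount the old offers, just enough that no existing customer switches. The change in profit is then exactly $\varepsilon\big[\pi(c,D^*(c))-\pi(c,d)\big]$, which is positive.

## 5 Conclusion

Yang's theorem rests on one fact. Once a bundle wins, each larger bundle has a smaller sales volume and cannot win further down the demand curve. This fact does not depend on the nesting condition, whose only role is to make any two winners comparable.

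## Appendix A: Proof of the Main Result

### A.1 Proof of Theorem 1

**Step 1.** We first record the standard facts about mechanisms.

**Lemma 1** (Profit and implementation).

*(i) Every mechanism satisfies*
$$R(q)=R(1)-\int_q^1P'(a(s),s)\,ds \tag{1}$$
*and earns $\int_0^1M(a(q),q)\,dq-R(1)$.*

*(ii) Suppose $a:[0,1]\to\mathcal B$ satisfies $a(r)\subseteq a(q)$ whenever $q<r$. Then $a$, with the payments determined by (1) and $R(1)=0$, is a mechanism.*

*Proof.* (i) By IC, $R$ is the maximum over $r$ of the functions $P(a(r),\cdot)-p(r)$. These share a Lipschitz constant, so $R$ is Lipschitz. The function with $r=q$ touches $R$ from below at $q$. Hence $R'(q)=P'(a(q),q)$ almost everywhere, which gives (1). It follows that, almost everywhere,
$$p(q)-C(a(q))=P(a(q),q)-C(a(q))-R(q)=M(a(q),q)-\big(qR(q)\big)'.$$
Integrating gives the profit.

(ii) IR holds because $P'\le0$. The gain to consumer $q$ from reporting $r$ is
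$$P(a(r),q)-P(a(r),r)+R(r)-R(q)=\int_q^r\big[P'(a(s),s)-P'(a(r),s)\big]\,ds.$$
By (A1), the integrand is nonpositive for $s<r$ and nonnegative for $s>r$. The gain is therefore nonpositive whether $q<r$ or $q>r$. ∎

**Step 2.** Next we compare a winner with a larger bundle. Let $Q$ be $(0,1)$ with the finitely many sales volumes removed. Since $M(\varnothing,\cdot)=0$, a winner always has nonnegative marginal profit.

**Lemma 2** (Winners and larger bundles). *Suppose $b$ wins at $q\in Q$ and $b\subset c$. Then $c$ wins at no $r>q$. If $b\neq\varnothing$, then also $D^*(c)<D^*(b)$.*

*Proof.* If $b=\varnothing$, then $M(c,q)\le0$, so (A2) gives $M(c,r)<0$ for all $r>q$.

Let $b\ne\varnothing$. Since $M(b,q)\ge0$ and $q\in Q$, we have $q<D^*(b)$. Since $M(c,q)\le M(b,q)$, (A3) gives
$$M(c,r)<M(b,r)\qquad\text{whenever }q<r\le\min\{D^*(b),D^*(c)\}. \tag{2}$$
Suppose $D^*(b)\le D^*(c)$. Both sales volumes are then interior, because $D^*(b)>q>0$ and $|c|>1$. At $r=D^*(b)$ we thus have $M(b,r)=0\le M(c,r)$, contradicting (2).

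Hence $D^*(c)<D^*(b)$. By (2), $b$ beats $c$ when $q<r\le D^*(c)$. By (A2), $\varnothing$ beats $c$ when $r>D^*(c)$. ∎

**Completion of the Proof.** By Lemma 2, every winner at a point of $Q$ lies in $U$. By the nesting condition, any two such winners are comparable. Lemma 2 then gives, for $q<r$ in $Q$,
$$b\text{ wins at }q\ \text{ and }\ c\text{ wins at }r\quad\Longrightarrow\quad c\subseteq b. \tag{3}$$
If two bundles tie as winners at a point of $Q$, all winners at later points of $Q$ are contained in the smaller one. So ties occur at no more than $n$ points of $Q$. Remove these points from $Q$.

For $q<1$, let $a^*(q)$ be the largest bundle that wins at some point of $Q\cap[q,1]$, and set $a^*(1)=\varnothing$. Then $a^*$ takes values in $U$ and shrinks as $q$ rises. By (3), $a^*(q)$ is the unique winner at each $q\in Q$. Lemma 1(ii) supplies payments $p^*$ that implement $a^*$ with zero rent at $q=1$.

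By Lemma 1(i) and IR, any mechanism $(a,p)$ earns
$$\int_0^1M(a(q),q)\,dq-R(1)\ \le\ \int_0^1M(a^*(q),q)\,dq,$$
and the right side is the profit of $(a^*,p^*)$. So $(a^*,p^*)$ is optimal. Since the winner is unique on $Q$, equality requires $R(1)=0$ and $a=a^*$ almost everywhere. Then (1) gives $p=p^*$ almost everywhere. ∎

*Proof of Corollary 1.* By continuity of $M$, a bundle that is the only winner at some point is the only winner on an interval. Every optimal mechanism must therefore use it. The allocation $a^*$ uses no other non-empty bundle. ∎

### A.2 Proof of Theorem 2

**Proof of the Sufficiency Part.** The hypothesis gives $U\subseteq B$. So $U$ is nested, and Theorem 1 shows that $B$ is optimal.

**Proof of the Necessity Part.** Let $B$ be a nested, minimal optimal menu.

**Step 1.** Apply Theorem 1 with $B$ in place of $\mathcal B$, and let $(a^*,p^*)$ be the mechanism constructed in its proof. Since $B$ is optimal, this mechanism is also optimal in the original problem. It uses no bundle that is dominated within $B$. By minimality, $B$ contains no such bundle, which proves (i).

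**Step 2.** Optimal profit is positive, so $B$ has a smallest non-empty member $b$. By (i), $d:=D^*(b)$ is the largest sales volume in $B$. Thus $a^*(q)\ne\varnothing$ exactly when $q<d$, and consumers $q\ge d$ pay nothing. In particular, $d>0$.

Let $W(q)$ be the highest payoff consumer $q$ can get from the finitely many non-empty offers in $(a^*,p^*)$. The function $W$ is continuous, nonnegative for $q<d$ by IR, and nonpositive for $q\ge d$ by IC. So $W(d)=0$. Each of these offers contains $b$, so $W-P(b,\cdot)$ is nonincreasing by (A1).

Suppose (ii) fails, so that some $c\notin B$ has $e:=D^*(c)>d$. Then $d$ is interior, and $M(b,d)=0$ gives $P'(b,d)=-\pi(b,d)/d^2<0$. As $P(b,\cdot)$ is nonincreasing, the ratio
$$\frac{P(c,q)-P(c,d)}{P(b,q)-P(b,d)}$$
is defined for all $q\ne d$ and extends continuously to $[0,1]$. It is therefore at most $1/\varepsilon$ for some $\varepsilon\in(0,1]$. Together, these facts give
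$$W(q)\ \ge\ P(b,q)-P(b,d)\ \ge\ \varepsilon\big[P(c,q)-P(c,d)\big]\qquad\text{for }q\le d, \tag{4}$$
with both inequalities reversed for $q\ge d$.

**Step 3.** Offer a lottery that gives $c$ with probability $\varepsilon$, and nothing otherwise, at price $\varepsilon P(c,e)$. Its payoff
$$L(q):=\varepsilon\big[P(c,q)-P(c,e)\big]$$
is nonnegative for $q\le e$ and nonpositive for $q\ge e$. Also lower the price of every old non-empty offer by $L(d)$.

By (4), $W(q)+L(d)\ge L(q)$ for $q\le d$, and the reverse holds for $q\ge d$. So the following assignment satisfies IC and IR: consumers in $[0,d)$ keep their bundles, those in $[d,e]$ buy the lottery, and the rest buy nothing. Profit changes by
$$\varepsilon(e-d)\big[P(c,e)-C(c)\big]-d\,L(d)=\varepsilon\big[\pi(c,e)-\pi(c,d)\big]>0.$$
This contradicts the optimality of $(a^*,p^*)$ and proves (ii). ∎

**Remark.** Yang notes that Theorem 2 survives when the assumptions on pairs of non-empty bundles $b\subset c$ are imposed only for $c\in B$. Our proof covers this version too. For sufficiency, run Appendix A.1 with $B$ in place of $U$, which uses Lemma 2 only for $c\in B$ and Lemma 1(ii) only within $B$. For necessity, the pairwise assumptions are used only within $B$.
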